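\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}

\title[Vanishing second Chern class without minimality]
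{Structure theorem for compact K\"ahler manifolds\\
with vanishing second Chern class\\ without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwai and Matsumura proved that a minimal compact K\"ahler manifold with
$c_2=0$ is finitely covered by a torus or by a smooth torus fibration over a
curve. We replace minimality by a weak positivity condition on $c_1^2$, which
holds if $K_X$ or $-K_X$ is nef, or if $c_1^2=0$. The only new manifolds are
covered by $\PP^1$-bundles over tori. Using the recent abundance theorems, we
also extend the structure theorem to every Kodaira dimension: a non-uniruled
compact K\"ahler manifold whose first Pontryagin class is zero, or merely
almost nef, is finitely covered by a smooth torus fibration over a manifold of
general type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Yau's theorem, the compact K\"ahler manifolds whose real Chern classes
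$c_1$ and $c_2$ vanish are the finite \'etale quotients of tori. Iwai and
Matsumura extended this to minimal manifolds.

\begin{thm}[{\cite[Theorems 1.2, 1.3, 3.5]{IM22}}]\label{thm-IM}
Let $X$ be a compact K\"ahler manifold such that $K_X$ is nef and $c_2(X)=0$.
Then $\Omega_X$ is nef, $K_X$ is semi-ample, and a finite \'etale cover of $X$
is a torus or a smooth torus fibration over a curve of genus $\geq2$.
\end{thm}

The equation $c_2=0$ was later replaced by Miyaoka's equality $c_1^2=3c_2$, in
\cite{IMM24} for projective klt varieties and in \cite[Theorem 5.4]{IJZ26} for
compact K\"ahler manifolds. Other equalities of Miyaoka--Yau type are treated
in \cite{HS21,Mul26}, and the case of nef $-K_X$ in \cite{Cao13,Ou17,IM22}.
Each of these structure theorems assumes that $K_X$ or $-K_X$ is nef. The
semi-ampleness in Theorem \ref{thm-IM} is now a special case of the general
abundance theorems of \cite{OAI26a,OAI26b,HJL26}. Those theorems, however, do
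not tell us whether a given manifold is minimal, or whether its Iitaka
fibration degenerates. This leads to three problems.

\begin{itemize}
\item[(a)] To classify the manifolds with $c_2=0$ without assuming that
$\pm K_X$ is nef.
\item[(b)] To find a condition on Chern classes that produces a smooth torus
fibration in any Kodaira dimension.
\item[(c)] To determine how the ratio of $c_1^2$ to $c_2$ bounds the Kodaira
dimension of a possibly non-minimal manifold.
\end{itemize}

Throughout, $X$ has dimension $n\geq2$. We use the following analogue in degree
four of the almost nef line bundles of \cite{DPS01}.

\begin{defn}\label{def-an}
A class $\gamma\in H^4(X,\R)$ is \emph{almost nef} if there is a countable
union $A\subset X$ of proper closed analytic subsets such that
$$
u^*\gamma\cdot\omega^{\dim Z-2}\geq0
$$
for every compact K\"ahler manifold $(Z,\omega)$ of dimension $\geq2$ and every
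holomorphic map $u\colon Z\to X$ with $u(Z)\not\subset A$.
\end{defn}

For example, $c_1(X)^2$ is almost nef if $K_X$ is nef, if $-K_X$ is nef, or if
$c_1(X)^2=0$. Our first result concerns Problem (a). It contains Theorem
\ref{thm-IM} and the classification in the anti-nef case, and minimality
becomes a conclusion.

\begin{thm}\label{thm-A}
Let $X$ be a compact K\"ahler manifold such that $c_1(X)^2$ is almost nef. The
following are equivalent.
\begin{itemize}
\item[$(1)$] $c_2(X)=0$ in $H^4(X,\R)$.
\item[$(2)$] $-c_2(X)$ is almost nef.
\item[$(3)$] A finite \'etale cover of $X$ is a torus, a smooth torus fibration
over a curve of genus $\geq2$, or a $\PP^1$-bundle over a torus.
\end{itemize}
If they hold and $X$ is not uniruled, then $\Omega_X$ is nef, $K_X$ is
semi-ample, and $\kappa(X)\leq1$.
\end{thm}

In particular, every compact K\"ahler manifold with $c_1^2=c_2=0$ is as in (3).
The assumption on $c_1^2$ cannot be dropped: there is even a simply connected
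projective fivefold with $c_2=0$ (Example \ref{ex-kummer}).

Our second result answers Problem (b). The relevant class is the first
Pontryagin class $p_1(X)=c_1(X)^2-2c_2(X)$. We allow the base or the fibers of
a fibration to be points.

\begin{thm}\label{thm-B}
Let $X$ be a non-uniruled compact K\"ahler manifold. Assume that $p_1(X)$ is
almost nef or, more generally, that $c_1(X)^2-\lambda c_2(X)$ is almost nef for
some $0<\lambda<2n/(n-1)$. Then there are a finite \'etale cover $X'\to X$ and
a smooth torus fibration $f\colon X'\to Y$ onto a projective manifold of
general type with $\dim Y=\kappa(X)$. Moreover, $p_1(X')=f^*p_1(Y)$.
\end{thm}

Thus the classification of non-uniruled manifolds with zero, or almost nef,
first Pontryagin class reduces to the case of general type. These manifolds
need not be minimal (Example \ref{ex-other}). The coefficient $2$ in $p_1$ is
the largest one that works in all dimensions (Example \ref{ex-blowup}). Here is
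a consequence whose hypotheses are largely topological.

\begin{cor}\label{cor-top}
Let $X$ be a compact K\"ahler manifold with $p_1(X)=0$ in $H^4(X,\R)$. If
$\pi_1(X)$ is finite, or if some Chern number of $X$ is nonzero, then $X$ is
uniruled or of general type.
\end{cor}

Our third result gives a sharp answer to Problem (c) for manifolds with almost
nef $p_1$.

\begin{thm}\label{thm-C}
Let $X$ be a compact K\"ahler manifold with $\kappa(X)\geq2$. If $p_1(X)$ and
$c_1(X)^2-\lambda c_2(X)$ are almost nef, then
$$
\lambda\leq 2+\frac{2}{\kappa(X)}.
$$
If equality holds, then $K_X$ is semi-ample and a finite \'etale cover of $X$
is a holomorphic torus bundle over a ball quotient. Conversely, such manifolds
satisfy the assumptions with $\lambda=2+2/\kappa(X)$.
\end{thm}

For $\lambda=3$, Theorems \ref{thm-B} and \ref{thm-C} extend the classification
of minimal manifolds with $c_1^2=3c_2$ \cite{IMM24,IJZ26} to non-uniruled
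manifolds with almost nef $c_1^2$.

In the non-uniruled case, our proofs use nonvanishing and the existence of good
minimal models in Kodaira dimension zero (Theorem \ref{thm-mmp}). In arbitrary
dimension these rest on preprints of 2025 and 2026, which we cite and do not
reprove. The uniruled case does not use them.

As in \cite{Miy87,Cao13,Ou17,IM22}, we combine the Bogomolov--Gieseker
inequality with the Hodge index theorem. The new point is to apply them to the
fibers of the meromorphic Iitaka fibration and to all their one-parameter
degenerations. There $p_1$ is nonpositive, so the hypothesis forces equality.
Every limit of fibers is then an immersed manifold with numerically flat normal
bundle, and this rules out points of indeterminacy.

Section \ref{sec-pre} collects the tools. Theorem \ref{thm-B} and Corollary
\ref{cor-top} are proved in Section \ref{sec-B}, Theorem \ref{thm-C} in Section
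\ref{sec-C}, and Theorem \ref{thm-A} in Section \ref{sec-A}. The appendix
contains examples and an open problem.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}

Manifolds are connected, sheaves are coherent, and Chern classes are real. A
closed form and its class are denoted by the same letter. A \emph{smooth torus
fibration} is a proper holomorphic submersion whose fibers are complex tori.
For a torsion-free sheaf of rank $r$ we put $p_1=c_1^2-2c_2$ and
$\Delta=2rc_2-(r-1)c_1^2$. We write $|Z|$ for the support of a cycle $Z$. The
irreducible components of the cycle space and of the Douady space of a compact
K\"ahler manifold are compact and bimeromorphic to K\"ahler manifolds
\cite{Fuj78,Fuj82}.

A vector bundle is \emph{numerically flat} if it and its dual are nef. This can
be checked after pulling back by a surjective holomorphic map \cite{Pau98}.
A nonzero section of a numerically flat bundle has no zeros, and a line bundle
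with a nonzero map to such a bundle has pseudoeffective dual \cite{DPS94}. If
$u\colon Z\to X$ is holomorphic and $u^*T_X$ is numerically flat, then $u$
contracts all rational curves, since $T_{\PP^1}$ has no nonzero map to a
trivial bundle.

\subsection{Almost nef classes, slopes, and flatness}

Almost nef classes form a convex cone. By continuity, the inequality in
Definition \ref{def-an} also holds for nef classes $\omega$.

\begin{lem}\label{lem-an}
$(1)$ The product of a nef $(1,1)$-class and a pseudoeffective $(1,1)$-class is
almost nef.

$(2)$ Let $f\colon X\to Y$ be a holomorphic submersion of compact K\"ahler
manifolds. A class $\gamma\in H^4(Y,\R)$ is almost nef if and only if
$f^*\gamma$ is.
\end{lem}

\begin{proof}
(1) By Demailly's regularization theorem, a pseudoeffective class contains
currents $T_k\geq-\omega/k$ with analytic singularities. Its pullback to $Z$ is
pseudoeffective if $u(Z)$ lies in none of their singular sets.

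(2) One implication is clear. For the other, let $u\colon Z\to Y$ have a very
general point in its image. Let $(Z',\omega')$ be a component of $Z\times_YX$,
of relative dimension $d$ over $Z$. Then
$f^*\gamma\cdot(\omega+t\omega')^{\dim Z'-2}\geq0$ on $Z'$. Divide by $t^d$ and
let $t\to0$.
\end{proof}

\begin{lem}\label{lem-slope}
Let $(Z,\omega)$ be a compact K\"ahler manifold of dimension $N$.

$(1)$ Let $E$ be a vector bundle and $\alpha$ a nef class. There is a constant
$C$ such that, for all subsheaves $\cS\subset E$ and $0<t\leq1$,
$$
c_1(\cS)\,\omega^{N-1}\leq C,\qquad
c_1(\cS)(\alpha+t\omega)^{N-1}\leq c_1(\cS)\,\alpha^{N-1}+Ct.
$$

$(2)$ Let $\alpha$ be a closed semipositive $(1,1)$-form that is positive on a
dense Zariski open set $Z^\circ$. There is $\delta>0$ such that
$\beta\alpha^{N-1}\geq\delta$ for every integral pseudoeffective class $\beta$
with nonzero image in $H^2(Z^\circ,\R)$.
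\end{lem}

\begin{proof}
(1) A Hermitian metric on $E$ induces a singular metric on $\det\cS$. It shows
that $C_0\omega-c_1(\cS)$ is pseudoeffective, with $C_0$ independent of $\cS$.
Intersect this class with the products $\alpha^j\omega^{N-1-j}$.

(2) Choose closed forms $\psi_j$ with compact support in $Z^\circ$ that are
Poincar\'e dual to finitely many generators of $H_2(Z^\circ,\Z)$. For a
positive current $T\in\beta$, the numbers $\int T\wedge\psi_j$ are integers,
not all zero. Their absolute values are bounded by a fixed multiple of
$\int T\wedge\alpha^{N-1}$.
\end{proof}

A bundle $\cG$ of rank $r$ is \emph{projectively numerically flat} if the
$\Q$-twisted bundle $\cG\langle-c_1(\cG)/r\rangle$ is nef. Its pullback by a
map that kills $c_1(\cG)$ is numerically flat. The next lemma is a variant of
the arguments in \cite[Sections 5, 6]{IM22}.

\begin{lem}\label{lem-flat}
Let $E$ be a vector bundle of rank $n$ on a compact K\"ahler manifold
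$(Z,\omega)$ of dimension $N\geq2$. Assume that
$$
\bigl(c_1(E)^2-\lambda c_2(E)\bigr)\omega^{N-2}\geq0
\quad\text{for some } 0<\lambda<2n/(n-1).
$$
Let $\cG_i=E_i/E_{i-1}$ be the quotients of its Harder--Narasimhan filtration.
Assume that $q(\xi):=\xi^2\omega^{N-2}$ is negative semidefinite on the span of
the classes $c_1(\cG_i)$. Then each $\cG_i$ is a projectively numerically flat
vector bundle, and $q(c_1(\cG_i))=0$.
\end{lem}

\begin{proof}
Put $\xi_i=c_1(\cG_i)$, $r_i=\rk\cG_i$, $\xi=c_1(E)$ and $s=1-2/\lambda<1/n$.
The assumption, the Bogomolov--Gieseker inequality and the Cauchy--Schwarz
inequality for $-q$ give
$$
s\,q(\xi)\leq p_1(E)\omega^{N-2}
=\sum_i\frac{q(\xi_i)-\Delta(\cG_i)\omega^{N-2}}{r_i}
\leq\sum_i\frac{q(\xi_i)}{r_i}\leq\frac{q(\xi)}{n}\leq0.
$$
Since $s<1/n$, we get $q(\xi)=0$. Hence
$q(\xi_i)=\Delta(\cG_i)\omega^{N-2}=0$ for all $i$.

The class $c_2(\cG_i)-c_2(\cG_i^{**})$ is that of the effective codimension two
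cycle of $\cG_i^{**}/\cG_i$. Therefore $\Delta(\cG_i^{**})\omega^{N-2}=0$, and
$\cG_i=\cG_i^{**}$ outside a set of codimension $\geq3$. A semistable reflexive
sheaf with $\Delta\cdot\omega^{N-2}=0$ is a projectively numerically flat
bundle, by a theorem of Nakayama and Wu (see
\cite[Theorem-Definition 2.2]{IM22}). Finally, \cite[Lemma 5.1]{IM22} says that
if a reflexive sheaf is an extension of such a sheaf $\cG_i$ by a vector
bundle, then it and $\cG_i$ are locally free. Apply this to $E_1,E_2,\dots$ in
turn.
\end{proof}

\subsection{Results from the minimal model theory}

\begin{thm}\label{thm-mmp}
Let $G$ be a compact K\"ahler manifold.
\begin{itemize}
\item[$(1)$] If $G$ is not uniruled, then $\kappa(G)\geq0$.
\item[$(2)$] If $\kappa(G)=0$, then $G$ is bimeromorphic to a compact K\"ahler
space $G'$ with terminal singularities and torsion canonical class.
\item[$(3)$] If $K_G$ is pseudoeffective, then $-c_1(\cS)$ is pseudoeffective
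for every subsheaf $\cS\subset T_G$.
\end{itemize}
\end{thm}

Here are the sources. If $G$ is not uniruled, then $K_G$ is pseudoeffective
\cite{Ou25}. By \cite[Theorem 2.13]{OAI26b}, the pullback of $K_G$ to some
modification is then $\Q$-linearly equivalent to the sum of a semi-ample
$\Q$-line bundle and its divisorial negative part. That theorem assumes
logarithmic Iitaka subadditivity for projective varieties, which follows from
the projective good minimal model theorem \cite[Theorem 1.1]{HJL26} (see also
\cite{OAI26a}) and \cite[Theorem 1.2]{Has20}. This gives (1). If $\kappa(G)=0$,
it also shows that $K_G$ is $\Q$-linearly equivalent to its negative part. The
minimal model in (2) then exists by \cite{HX26} and \cite[Theorem 6.3]{MZ26}.
Statement (3) is due to \cite{CP19} in the projective case and to
\cite{Ou25,CP25} in general.

In (2), Hironaka's theorems give a compact K\"ahler manifold $\widetilde G$,
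bimeromorphic morphisms $\sigma\colon\widetilde G\to G$ and
$\rho\colon\widetilde G\to G'$, and an effective divisor $D$ such that
$\Supp D$ is the exceptional locus of $\rho$ and $-D$ is $\rho$-ample. As $G'$
is terminal, the minimal model program over $G'$ \cite{Fuj22} contracts every
component of $D$. These components are therefore covered by rational curves
\cite{Kaw91}.

\section{Structure Theorem for Iitaka Fibrations}\label{sec-B}

Let $X$ be as in Theorem \ref{thm-B}, and let $A$ be the set attached to
$c_1^2-\lambda c_2$ by Definition \ref{def-an}. Put $m=\kappa(X)\geq0$ and
$d=n-m$. If $d=0$, then $X$ is projective of general type. So we assume
$d\geq1$.

Take a K\"ahler modification $p\colon W\to X$ on which the Iitaka fibration is
a morphism $W\to B$ to a projective manifold. Let $\GG\to X$ be the bundle of
$d$-planes in $T_X$. The tangent spaces of the fibers $W_b$ define a
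meromorphic Gauss map $W\dashrightarrow\GG$. For general $b$, let
$Z_b\subset X$ and $Z_b^\sharp\subset\GG$ be the images of $W_b$. By
flattening, we may modify $B$ so that $Z_b$ and $Z_b^\sharp$ extend to analytic
families of cycles over all of $B$. We then modify $W$ so that $W\to B$ and the
Gauss map are holomorphic. This gives an exact sequence of vector bundles
$$
0\to\cF\to p^*T_X\to\cN\to0,\qquad \rk\cF=d.
$$
The bundle $E:=\cF\oplus\cN$ has the same Chern classes as $p^*T_X$. We use the
same letters for pullbacks of $\cF$, $\cN$ and $E$.

\subsection{Flatness along the fibers}

\begin{prop}\label{prop-general}
Let $G$ be a very general fiber of $W\to B$. Then $E|_G$ is numerically flat.
Moreover, $p|_G$ is an immersion at the general point of every prime divisor
that it does not contract.
\end{prop}

\begin{proof}
We have $\kappa(G)=0$. Take $\widetilde G,\sigma,\rho$ and $D=\sum a_jD_j$ as
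above, and put $G^\circ=\widetilde G\setminus\Supp D$. Choose an effective
$\Q$-divisor $K\sim_\Q K_X$. Then
$$
\sigma^*\bigl((p^*K+K_{W/X})|_G\bigr)+K_{\widetilde G/G}
$$
is the unique effective $\Q$-divisor that is $\Q$-linearly equivalent to
$K_{\widetilde G}$, so it is $\rho$-exceptional. Thus $\sigma$ and $p$ are
local isomorphisms along $G^\circ$ and $\sigma(G^\circ)$, respectively. We
obtain a meromorphic isomorphism
\begin{equation}\label{eq-iso}
E\dashrightarrow T_{\widetilde G}\oplus\cO^{\oplus m}
\end{equation}
that is an isomorphism on $G^\circ$. If $d=1$, then $G^\circ=G$ is an elliptic
curve and we are done. Assume $d\geq2$.

Let $\alpha$ be the pullback of a K\"ahler form on $G'$, scaled so that the
class $\omega=\alpha-D$ is K\"ahler. Put $\omega_t=\alpha+t\omega$ and
$k_j=\dim\rho(D_j)\leq d-2$. As $D=\alpha-\omega$, the term of lowest order in
$t$ of $D\cdot D_j\cdot\omega_t^{d-2}$ is
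$$
-\binom{d-2}{k_j}t^{d-2-k_j}\,\alpha^{k_j}\omega^{d-1-k_j}D_j<0 .
$$
Also $D_iD_j\omega_t^{d-2}\geq0$ for $i\neq j$. By Zariski's lemma, the form
$\xi^2\omega_t^{d-2}$ is negative definite on $\Pi:=\sum_j\R\,[D_j]$ for small
$t>0$. Note that $\Pi$ is the kernel of
$H^2(\widetilde G,\R)\to H^2(G^\circ,\R)$, that $\Pi\cdot\alpha^{d-1}=0$, and
that $c_1(E)\in\Pi$.

By \eqref{eq-iso}, a saturated subsheaf $\cS\subset E$ corresponds to a
subsheaf $\cS'\subset T_{\widetilde G}\oplus\cO^{\oplus m}$ with
$c_1(\cS)-c_1(\cS')\in\Pi$. Consider $\cS'\cap T_{\widetilde G}$ and the image
of $\cS'$ in $\cO^{\oplus m}$. Theorem \ref{thm-mmp} (3) shows that
$-c_1(\cS')$ is pseudoeffective. By Lemma \ref{lem-slope},
$$
c_1(\cS)\in\Pi\quad\text{or}\quad c_1(\cS)\,\omega_t^{d-1}\leq-\delta+Ct,
$$
with $\delta>0$ and $C$ independent of $\cS$ and $t$. A term $\cS$ of the
Harder--Narasimhan filtration for $\omega_t$ has slope at least that of $E$,
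which is $O(t)$. For small $t$ it therefore satisfies $c_1(\cS)\in\Pi$.

Since $p(G)\not\subset A$, Lemma \ref{lem-flat} applies. As the form is
definite on $\Pi$, the graded pieces have $c_1=0$. Hence $E$ is numerically
flat on $\widetilde G$, and so on $G$. The pullback of $T_X$ is then
numerically flat as well, so $p\circ\sigma$ contracts the uniruled divisors
$D_j$. It is an immersion outside them, which proves the last assertion.
\end{proof}

If $m=0$, it follows that $T_X$ is numerically flat, and $X$ is covered by a
torus by Yau's theorem. We assume $m\geq1$ from now on.

Let $C$ be the normalization of an irreducible curve in $B$ through a very
general point. Let $V$ be a K\"ahler resolution of the main component of
$W\times_BC$ that does not change the general fibers. Denote the projections by
$h\colon V\to C$ and $u\colon V\to X$. Proposition \ref{prop-general} applies
to the very general fiber $G$ of $h$.

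\begin{prop}\label{prop-curve}
The bundles $\cF$ and $\cN$ are numerically flat on every compact K\"ahler
manifold that maps to a fiber of $h$.
\end{prop}

\begin{proof}
Let $\varphi$ be the class of $G$ and $\omega$ a K\"ahler class on $V$. Put
$\omega_t=\varphi+t\omega$. For a saturated subsheaf $\cS\subset E$ of rank
$r$, we have
$$
c_1(\cS)\,\omega_t^d
=d\,t^{d-1}c_1(\cS)\varphi\omega^{d-1}+t^dc_1(\cS)\omega^d.
$$
The map $\det\cS\to\Lambda^rE$ vanishes only in codimension $\geq2$, so it is
nonzero on $G$. Hence $-c_1(\cS)|_G$ is pseudoeffective. By Lemma
\ref{lem-slope}, either $c_1(\cS)|_G=0$ or
$c_1(\cS)\omega_t^d\leq-d\delta t^{d-1}+O(t^d)$, uniformly in $\cS$. On the
other hand, $c_1(E)\omega_t^d=O(t^d)$. So, for small $t$, all terms of the
Harder--Narasimhan filtration for $\omega_t$ satisfy $c_1(\cS)|_G=0$.

Their first Chern classes thus lie in $\varphi^\perp$, for the form
$\xi\xi'\omega_t^{d-1}$. Since $\varphi^2=0$, the Hodge index theorem shows that
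this form is negative semidefinite on $\varphi^\perp$, and that its isotropic
vectors there are the multiples of $\varphi$. By Lemma \ref{lem-flat}, $E$ is
an iterated extension of projectively numerically flat bundles with
$c_1\in\R\varphi$. The class $\varphi$ vanishes on every fiber of $h$.
\end{proof}

\subsection{Regularity of the Iitaka fibration}

\begin{prop}\label{prop-limit}
For every $b\in B$, the support $|Z_b|$ is irreducible. Its normalization is
smooth and immersed in $X$, with numerically flat tangent and normal bundles.
The set $|Z_b^\sharp|$ consists of the tangent spaces of this immersion.
\end{prop}

\begin{proof}
Choose $C$ with a point $c_0$ over $b$. Let $\Gamma$ be the normalization of
the image of $V$ in $C\times X$, with projection $v\colon\Gamma\to X$. The map
$V\to\Gamma$ is bimeromorphic, and $v$ is finite on the fibers of $\Gamma\to C$.
The Gauss map sends a fiber of $V\to\Gamma$ into a single Grassmannian, and the
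Pl\"ucker bundle pulls back to $\det\cF^*$. By Proposition \ref{prop-curve},
the Gauss map is constant on that fiber. Hence $\cF$ descends to a subbundle of
$v^*T_X$.

Let $\cD$ be the reflexive sheaf of vector fields on $\Gamma$ that annihilate
the functions coming from $C$. The differential of $v$ gives a map $\cD\to\cF$.
We check that it is an isomorphism at the general point of each prime divisor
$P\subset\Gamma$. If $P$ lies in a fiber, then $\cD$ restricts to $T_P$ at such
a point, and the finite map $v|_P$ is generically immersive. If $P$ dominates
$C$, it cuts out a divisor on a very general fiber $\Gamma_c$. This fiber is
normal, and $V_c\to\Gamma_c$ is an isomorphism over the general points of the
divisor. The last assertion of Proposition \ref{prop-general} applies there. By
reflexivity, $\cD\cong\cF$.

Near any point of $\Gamma$, choose functions $z_1,\dots,z_d$ coming from $X$
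whose differentials trivialize $\cF$. The dual frame of $\cD$ consists of
vector fields $\partial_i$ with $\partial_iz_j=\delta_{ij}$. Their flows
identify $\Gamma$ locally with the product of a $d$-dimensional polydisc and a
normal curve, and the map to $C$ is constant along the polydiscs. Hence the
reduced fiber $\Phi$ over $c_0$ is a connected manifold with $T_\Phi=\cF$. The
map $v|_\Phi$ is an immersion with normal bundle $\cN$. Both bundles are
numerically flat by Proposition \ref{prop-curve}.

By continuity of the families of cycles, the images of $\Phi$ in $X$ and $\GG$
are $|Z_b|$ and $|Z_b^\sharp|$. So the local branches of $|Z_b|$ are smooth,
and $\Phi$ is an \'etale cover of its normalization.
\end{proof}

Let $\bar B$ be the normalization of the image of $B$ in the cycle space of
$X$. It is a Moishezon space of dimension $m$.

\begin{prop}\label{prop-regular}
The map $g\colon X\dashrightarrow\bar B$ is holomorphic. Its reduced fibers are
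the leaves of a regular foliation, and they are finite \'etale quotients of
tori.
\end{prop}

\begin{proof}
The incidence variety $I=\{(b,x)\in\bar B\times X : x\in|Z_b|\}$ is the image of
$W$, so $I\to X$ is bimeromorphic. Suppose that its fiber over $x$ has positive
dimension. Being Moishezon, this fiber contains an irreducible curve. Let $T$
be its normalization, and let $\Psi\to T$ be the normalization of the family of
supports $|Z_t|$, $t\in T$.

The general fiber $\Psi_t$ is the normalization of $|Z_t|$, so $\Psi\to T$ is a
submersion along it. Near a general $t$ there is a local section that is mapped
to the point $x$. The family therefore defines a section of the normal bundle
of $\Psi_t\to X$ that has a zero. This bundle is numerically flat, so the
section vanishes identically. Thus $\Psi\to X$ has rank $d$, and $|Z_t|$ does
not depend on $t$. As the support is irreducible and the volume is constant,
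the cycle $Z_t$ does not depend on $t$ either. This is a contradiction. Hence
$I\to X$ is finite, and so it is an isomorphism.

The graph of the meromorphic section $X\dashrightarrow\GG$ is
$\bigcup_{b\in B}|Z_b^\sharp|$. By Proposition \ref{prop-limit}, its fiber over
$x$ consists of the tangent spaces of the branches of $g^{-1}(g(x))$ at $x$. So
the graph is finite over $X$, and the section is holomorphic. It defines a
regular foliation $\cF\subset T_X$, whose leaves are the reduced fibers of $g$.
They have numerically flat tangent bundles, and Yau's theorem applies.
\end{proof}

\subsection{Removal of the multiple fibers}

The next proposition is known for projective manifolds, and for K\"ahler
manifolds when the fibers have constant moduli \cite{Kol93},
\cite[Lemma 2.1]{Hor13}. We give a proof of the general case. That a K\"ahler
class splits the fundamental group of a torus fibration rationally is an idea
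found in \cite{Nak99,Cla18}.

\begin{prop}\label{prop-cover}
On some finite \'etale cover $X'$ of $X$, the leaves are the fibers of a smooth
torus fibration $f\colon X'\to Y$ with torsion-free monodromy group. The
fundamental group of a fiber injects into $\pi_1(X')$.
\end{prop}

\begin{proof}
Let $F$ be a leaf. Its holonomy group preserves the restriction of $g$ to a
transversal germ. This restriction is a finite map, so the group is finite. Let
$\Lambda_F$ be the group of translations in the kernel of the holonomy
representation of the Bieberbach group $\pi_1(F)$. It is normal and of finite
index. By Reeb stability, $F$ has a saturated neighborhood retracting onto it,
whose cover corresponding to $\Lambda_F$ is a smooth family of tori over a
ball. The period lattices of these tori form a local system
$\Lambda\subset\cF$ of rank $2d$ on $X$.

The group $\pi_1(F)$ acts on $\Lambda$ through its finite linear part. Replace
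$X$ by the cover that trivializes $\Lambda/3\Lambda$. The monodromy group of
$\Lambda$ is now torsion-free. So every leaf $F$ is a torus, and $\pi_1(F)$ is
a lattice that contains $\Lambda_F$ and acts trivially on $\Lambda$.

On each of the saturated neighborhoods, the flat sections of $\Lambda_\R$ are
commuting smooth vector fields. They generate an action of the compact torus
$\Lambda_\R/\Lambda$ by translations of the leaves. Average a K\"ahler form
over these actions. The averages glue to a closed invariant $2$-form
$\bar\omega$ on $X$ that is nondegenerate on the leaves. For flat sections $v$
and $w$, Cartan's formula shows that $\iota_v\bar\omega$ is closed and that
$\bar\omega(v,w)$ is constant. Thus $\bar\omega$ gives a flat isomorphism
$\Lambda_\R\cong\Lambda_\R^*$. Through it, $v\mapsto\iota_v\bar\omega$ becomes
a closed $\Lambda_\R$-valued $1$-form whose restriction to $\cF=\Lambda_\R$ is
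the identity.

For a general leaf $F$, the identity therefore lies in the image of
$$
H^1(X,\Lambda_\R)\to H^1(F,\Lambda_\R)=\operatorname{Hom}(\Lambda_F,\Lambda_\R).
$$
This map is defined over $\Q$, so the identity is the restriction of a cocycle
$a\colon\pi_1(X)\to\Lambda_\Q$. By connectedness, $a$ restricts to the identity
on $\Lambda_F$ for every leaf $F$. Hence it restricts to the inclusion
$\pi_1(F)\subset\Lambda_\Q$.

As $\pi_1(X)$ is finitely generated, $Na$ takes values in $\Lambda$ for some
integer $N\geq1$. Together with the monodromy, it defines a homomorphism
$\pi_1(X)\to\Lambda\rtimes\mathrm{GL}(\Lambda)$ that is injective on each
$\pi_1(F)$. Let $X'$ be the cover given by the kernel of its reduction modulo
$N$. An element $\gamma\in\pi_1(F)$ lies in this kernel if and only if
$N\gamma\in N\Lambda_F$, that is, $\gamma\in\Lambda_F$. So all leaves of $X'$
are tori with trivial holonomy, and they are the fibers of a submersion.
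\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Take $f\colon X'\to Y$ as in Proposition \ref{prop-cover}. The manifold $Y$ is
K\"ahler, by integration along the fibers, and it is finite over $\bar B$.
Hence it is projective of dimension $m$.

Put $\cE=f_*\Omega_{X'/Y}$ and $M=\det\cE$, so that $\Omega_{X'/Y}=f^*\cE$. A
K\"ahler class on $X'$ polarizes the real variation of Hodge structure
$R^1f_*\R$. By Griffiths' curvature formula, $\cE$ is semipositive, and the
curvature of $M$ is the pullback of a K\"ahler form by the period map. The
smooth bundle $\cE\oplus\overline{\cE}$ is flat, so $p_1(\cE)=0$. Therefore
\begin{equation}\label{eq-chern}
K_{X'}=f^*(K_Y+M),\qquad p_1(X')=f^*p_1(Y).
\end{equation}

It remains to see that $Y$ is of general type. Since $\kappa(X')=m$, the
divisor $K_Y+M$ is big. The period map sends $Y$ to the quotient of the Siegel
space by a discrete torsion-free group. Let $Y\to S$ be its Stein
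factorization. The bundle $M$ is trivial on the general fiber, so this fiber is
of general type. A resolution of $S$ carries a polarized variation of Hodge
structure with generically immersive period map, so it is of general type
\cite{Zuo00,Bru18}. The Kodaira dimension is additive over a base of general
type \cite{Kaw81,Vie83}, and hence $\kappa(Y)=m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-top}]
Otherwise, Theorem \ref{thm-B} applies with $d\geq1$. The Chern classes of $X'$
come from $Y$, so all Chern numbers vanish. Moreover, $\pi_1(X')$ contains
$\Z^{2d}$, by Proposition \ref{prop-cover} or because $X'$ is a torus.
\end{proof}

\section{On the Base of the Iitaka Fibration}\label{sec-C}

The following criterion uses Simpson's proof of the Miyaoka--Yau inequality,
adapted to canonical models as in \cite{GKPT19}.

\begin{prop}\label{prop-ball}
Let $Y$ be a projective manifold of general type of dimension $m\geq2$. If
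$(m+1)p_1(Y)-K_Y^2$ is almost nef, then $Y$ is a ball quotient.
\end{prop}

\begin{proof}
Let $\mu\colon\widetilde Y\to Y$ resolve the map to the canonical model
$Y_{\rm can}$, and let $P$ be the pullback of $K_{Y_{\rm can}}$. The cotangent
sheaf of $Y_{\rm can}$ is semistable with respect to $K_{Y_{\rm can}}$
\cite{Eno88,Gue16}. Every $\mu$-exceptional divisor is exceptional over
$Y_{\rm can}$. Hence $E:=\mu^*\Omega_Y$ is $P$-semistable, of degree $P^m>0$.

Let $\omega$ be a K\"ahler class on $\widetilde Y$, and put $H=P+t\omega$ with
$t>0$ small. By Lemma \ref{lem-slope} (1), every subsheaf $\cS\subset E$ of
rank $r<m$ satisfies
$$
\frac{c_1(\cS)H^{m-1}}{r+1}\leq\frac{r}{r+1}\cdot\frac{P^m}{m}+O(t)
<\frac{c_1(E)H^{m-1}}{m+1}.
$$
Make $E\oplus\cO$ a system of Hodge bundles by means of the inclusion
$\theta\colon E\to\cO\otimes\Omega_{\widetilde Y}$. Its nonzero saturated
subsystems have the form $\cS\oplus\cO$, so it is $H$-stable. Moreover,
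$$
\Delta(E\oplus\cO)H^{m-2}=-\mu^*\bigl((m+1)p_1(Y)-K_Y^2\bigr)H^{m-2}\leq0.
$$
By \cite[Theorem 1, Proposition 3.4, Section 8]{Sim88}, such a system has a
metric for which the two summands are orthogonal and
$\Theta+[\theta,\theta^*]$ is scalar, where $\Theta$ is the Chern curvature.
Comparing the two diagonal blocks shows that $E=E\otimes\cO^*$ is Griffiths
semipositive.

Thus $\Omega_Y$ is nef, and $Y$ contains no rational curves. The nef and big
divisor $K_Y$ is then ample \cite{Kaw91}. By assumption, equality holds in
Yau's inequality $(2(m+1)c_2(Y)-mK_Y^2)K_Y^{m-2}\geq0$. So $Y$ is a ball
quotient \cite{Yau77}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Let $f\colon X'\to Y$ be given by Theorem \ref{thm-B}, and put $m=\kappa(X)$.
Suppose that $\lambda\geq2+2/m$, that is, $s:=1-2/\lambda\geq1/(m+1)$. By
\eqref{eq-chern} and Lemma \ref{lem-an} (2), the classes $p_1(Y)$ and
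$p_1(Y)-s(K_Y+M)^2$ are almost nef. (If $m=n$, we put $M=0$.) Write
$$
(m+1)p_1(Y)-K_Y^2=\bigl((m+1)p_1(Y)-(K_Y+M)^2\bigr)+M(2K_Y+M).
$$
The first summand is almost nef by convexity, and the second by Lemma
\ref{lem-an} (1). By Proposition \ref{prop-ball}, $Y$ is a ball quotient, so
the left-hand side is zero.

Intersecting with $K_Y^{m-2}$ gives $M\cdot K_Y^{m-1}=0$. Hence the
semipositive curvature of $M$ vanishes, and the period map is constant. By the
Fischer--Grauert theorem, $f$ is a fiber bundle. The divisor $K_Y+M$ is ample,
so $K_{X'}$ and $K_X$ are semi-ample. Finally,
$$
0\leq\bigl(p_1(Y)-sK_Y^2\bigr)K_Y^{m-2}=\Bigl(\frac1{m+1}-s\Bigr)K_Y^m,
$$
and therefore $\lambda=2+2/m$.

Conversely, for a K\"ahler torus bundle over an $m$-dimensional ball quotient,
the bundle $\cE$ is flat. Its canonical bundle is thus nef of Iitaka dimension
$m$, and $(m+1)p_1=c_1^2$.
\end{proof}

\section{Manifolds with Vanishing Second Chern Class}\label{sec-A}

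\subsection{Rational curves with trivial normal bundle}

We say that $u\colon\PP^1\to X$ has \emph{trivial normal bundle} if it is
nonconstant and $u^*T_X\cong\cO(2)\oplus\cO^{\oplus(n-1)}$. Such a map is an
immersion, and hence it is birational onto its image. The formula for $K_H$ in
the next proof is due to Druel, de Jong--Starr and Araujo--Castravet (see
\cite{AC12}).

\begin{prop}\label{prop-minimal}
If $X$ is a uniruled compact K\"ahler manifold and $-c_2(X)$ is almost nef,
then $X$ contains a rational curve with trivial normal bundle.
\end{prop}

\begin{proof}
A very general fiber of the rational quotient of $X$ is a projective uniruled
manifold with trivial normal bundle. So we may assume that $X$ is projective.
Let $x$ be a very general point, and let $H$ be a normalized component of the
space of rational curves of minimal degree through $x$. These curves are free,
$H$ is a projective manifold, and their anticanonical degree is $e+2$, where
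$e=\dim H$. The universal family is a $\PP^1$-bundle with a section that is
contracted to $x$ (see \cite{Kol96,AC12}). It suffices to prove that $e=0$.

Suppose that $e\geq1$. Let $C$ be the normalization of a curve in $H$. Let
$\pi\colon S\to C$ be the induced ruled surface, with fiber class $\varphi$,
contracted section $\sigma$ and evaluation map $u$. Then $a:=-\sigma^2\geq1$,
and
$$
c_1(T_\pi)=2\sigma+a\varphi,\qquad u^*c_1(X)=(e+2)(\sigma+a\varphi).
$$
In $K$-theory, $T_H|_C=\pi_!\bigl((u^*T_X-T_\pi)(-\sigma)\bigr)$. The
Grothendieck--Riemann--Roch theorem gives
$$
-K_H\cdot C=\frac12\int_Su^*p_1(X)+\frac{ea}2
=\frac{(e+2)^2+e}{2}\,a-\int_Su^*c_2(X)>e+1 .
$$
This holds for every curve in $H$. But then $K_H$ is not nef, and Mori's
theorem provides a curve with $0<-K_H\cdot C\leq e+1$, a contradiction.
\end{proof}

\begin{prop}\label{prop-P1}
Let $X$ be a compact K\"ahler manifold with almost nef $p_1(X)$. If $X$
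contains a rational curve with trivial normal bundle, then a finite \'etale
cover of $X$ is a $\PP^1$-bundle over a compact K\"ahler manifold.
\end{prop}

\begin{proof}
The maps with trivial normal bundle, modulo $\operatorname{Aut}(\PP^1)$, form a
manifold of dimension $n-1$. Let $M_0$ be a connected component. The evaluation
map of the universal $\PP^1$-bundle over $M_0$ is a local isomorphism. So it is
enough to prove that $M_0$ is compact; it is then K\"ahler by integration along
the fibers.

The closure $\bar M$ of $M_0$ in the cycle space is an irreducible compact
analytic set of dimension $n-1$. We shall show that every cycle $b\in\bar M$ is
a reduced rational curve with trivial normal bundle. This suffices. Indeed, by
Gromov compactness, a sequence in $M_0$ has a subsequence converging to an
unmarked stable map of genus zero, whose cycle $b$ lies in $\bar M$. Only one
component of this map is nonconstant. By stability, the map is the
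normalization of $b$, so it belongs to $M_0$.

\smallskip
\emph{Step 1: a filtration of the tangent bundle.}
Fix $b\in\bar M$. Take a K\"ahler resolution $M_1$ of $\bar M$ and the bundle
of complete flags in $T_{M_1}$. Let $M$ be the blow-up of this bundle at a
point over $b$. Let $U$ be a K\"ahler resolution of the family of cycles in
$M\times X$, with projections $\pi\colon U\to M$ and $u\colon U\to X$. Over a
dense Zariski open subset of $M$, the bundle $u^*T_X/T_\pi$ is the pullback of
$T_{M_1}$, and so it carries the tautological flag. After blowing up $U$, we
obtain a filtration of $u^*T_X$ by subbundles with line bundle quotients
$L_0,\dots,L_{n-1}$. On a general fiber, $L_0=T_\pi$ and the other $L_i$ are
trivial.

Put $e=\dim U$ and $\eta=\pi^*\omega_M+u^*\omega_X$, where $\omega_M$ and
$\omega_X$ are K\"ahler forms. Then $\eta^e>0$. Call a prime divisor
$D\subset U$ \emph{visible} if $\eta^{e-1}D>0$, that is, if $D\to M\times X$ is
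generically finite. The preimage of $b$ in $M$ contains a divisor, so there is
a visible divisor $D_0$ over $b$.

Normalize the main component of $U\times_MU$, and let $V$ be a K\"ahler
resolution that is an isomorphism over the smooth locus. Let
$q,r\colon V\to U$ be the projections, and let $\Sigma\subset V$ be the strict
transform of the diagonal. Put $Q(\xi,\xi')=\xi\cdot\xi'\cdot q^*\eta^{e-1}$.

\begin{claim}\label{claim}
$Q(r^*L_0-\Sigma,\Sigma)=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim}]
Outside a subset of $U$ of codimension $\geq2$, the divisor $\Sigma$ is the
image of a section $s$ of $q$. The map $q$ is a submersion along $s$, and
$s^*\cO(\Sigma)=s^*T_q$. The differential of $u\circ r$ gives a nonzero map
$s^*T_q\to L_0$. If $R$ is its zero divisor, then
$Q(r^*L_0-\Sigma,\Sigma)=\eta^{e-1}R$. We must show that $R$ contains no
visible divisor $D$.

This is clear if $\pi(D)=M$. Otherwise $\pi(D)$ is a divisor, because the
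family of cycles has one-dimensional fibers. At a general point of $D$ there
are then coordinates $(x_1,\dots,x_{e-1},y)$ with
$$
D=\{x_1=0\},\qquad \pi=(x_1^k,x_2,\dots,x_{e-1}),\qquad
\partial u/\partial y\neq0 .
$$
Near the corresponding point of the diagonal, $U\times_MU$ is a union of $k$
smooth branches. The diagonal lies in the branch $\{x'=x\}$, which gives a
chart of $V$ with coordinates $(x,y,y')$. There $T_q$ is generated by
$\partial/\partial y'$, whose image $\partial u/\partial y$ is nonzero.
\end{proof}

\emph{Step 2: the equality case.}
As a limit of forms of Lorentzian signature, $Q$ has at most one positive
eigenvalue. The class $q^*\eta$ is isotropic and is not in the kernel of $Q$.
Its orthogonal complement $\Pi$ consists of the classes of degree zero on the
general fiber of $q$. Hence $Q$ is negative semidefinite on $\Pi$.

Put $\xi_0=r^*L_0-2\Sigma$ and $\xi_i=r^*L_i$ for $i\geq1$. These classes lie
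in $\Pi$. By the hypothesis and Claim \ref{claim},
$$
0\leq(u\circ r)^*p_1(X)\cdot q^*\eta^{e-1}
=\sum_{i\geq0}Q(r^*L_i,r^*L_i)=\sum_{i\geq0}Q(\xi_i,\xi_i)\leq0.
$$
So every $\xi_i$ is orthogonal to $\Pi$. In particular, it is orthogonal to
each prime divisor $D'\subset V$ with $q(D')=D_0$. The components of a general
fiber of $D'\to D_0$ are homologous, and $\eta^{e-1}D_0>0$. Therefore $\xi_i$
has degree zero on every component of $q^{-1}(z)$, for general $z\in D_0$.

These components are rational curves. Exactly one of them, $C_0$, meets
$\Sigma$; it has multiplicity one and $\Sigma\cdot C_0=1$. On the other
components all $r^*L_i$ have degree zero, so $u\circ r$ contracts them. Hence
$b=(u\circ r)_*C_0$. On $C_0$, the pullback of $T_X$ is an extension of a
trivial bundle by $\cO(2)$, and this extension splits. Thus $b$ is a reduced
rational curve with trivial normal bundle.
\end{proof}

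\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Clearly (1) implies (2). The Chern classes of a smooth torus fibration come
from its base. A $\PP^1$-bundle $\pi$ over a torus has total Chern class
$1+c_1(T_\pi)$. Hence (3) implies (1).

Assume (2). Then $c_1^2-\lambda c_2$ is almost nef for every $\lambda>0$.

\smallskip
\emph{Case of non-uniruled manifolds.}
Theorem \ref{thm-C} gives $\kappa(X)\leq1$. By Theorem \ref{thm-B}, a finite
\'etale cover $X'$ is a torus, or a smooth torus fibration over a curve $Y$ of
genus $\geq2$. In the second case, $\Omega_{X'}$ is an extension of the nef
bundles $f^*\cE$ and $f^*\Omega_Y$, and $K_Y+M$ is ample. So $\Omega_X$ is nef
and $K_X$ is semi-ample.

\smallskip
\emph{Case of uniruled manifolds.}
By Propositions \ref{prop-minimal} and \ref{prop-P1}, we may assume that $X$ is
a $\PP^1$-bundle $\pi\colon X\to Y$. Put $\tau=c_1(T_\pi)$. Then
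$\pi_*\tau=2$, $\pi_*\tau^2=0$, and
$$
c_1(X)=\pi^*c_1(Y)+\tau,\qquad c_2(X)=\pi^*c_2(Y)+\tau\cdot\pi^*c_1(Y).
$$
For every K\"ahler class $\omega$ on $Y$, it follows that
$$
0\leq c_1(X)^2\pi^*\omega^{n-2}=4c_1(Y)\omega^{n-2}
=2c_2(X)\pi^*\omega^{n-2}\leq0 .
$$
If $n=2$, then $Y$ is an elliptic curve. If $n\geq3$, we differentiate with
respect to $\omega$ and obtain $c_1(Y)=0$ from the hard Lefschetz theorem. Then
$c_2(X)=\pi^*c_2(Y)$, so $c_2(Y)\omega^{n-3}\leq0$ by Lemma \ref{lem-an} (2).
By Yau's theorem, $Y$ is covered by a torus.
\end{proof}

\section{Appendix}

\subsection{Examples}

\begin{ex}\label{ex-blowup}
Let $X$ be the blow-up of an $n$-dimensional torus at a point, with exceptional
divisor $D$. Its total Chern class is $(1+D)(1-D)^n$, so
$$
c_1(X)^2=(n-1)^2D^2,\qquad c_2(X)=\frac{n(n-3)}2D^2 .
$$
For $n=3$, we get $c_2(X)=0$, although $X$ is neither minimal nor uniruled.
Taking products with tori, we see that the assumption on $c_1^2$ in Theorem
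\ref{thm-A} is needed in every dimension $\geq3$.

The product of $D$ with the pullback of a K\"ahler class of the torus is zero.
So $-D^2$ is almost nef, by the Hodge index theorem. For $n\geq4$, the class
$c_1^2-\lambda c_2$ is thus almost nef when
$\lambda\geq2(n-1)^2/(n(n-3))$. Hence the conclusion of Theorem \ref{thm-B}
fails for any fixed $\lambda>2$ once $n$ is large.
\end{ex}

\begin{ex}\label{ex-kummer}
Let $\widetilde T$ be the blow-up of an abelian fivefold at its $2$-torsion
points, with exceptional divisor $D$. The Kummer manifold
$X=\widetilde T/\{\pm1\}$ is projective and simply connected. Its total Chern
class pulls back to $(1+2D)(1-D)^5$, whose term of degree two is
$(10-10)D^2$. Hence $c_2(X)=0$.
\end{ex}

\begin{ex}\label{ex-other}
The blow-up of a fake projective plane at a point has $c_1^2=8$ and $c_2=4$.
Its product with a torus is a non-minimal manifold with $p_1=0$, to which
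Theorem \ref{thm-B} applies. That theorem fails for $\lambda=0$, as K3 surfaces
show, and for uniruled manifolds, as $\PP^1\times\PP^1$ shows. Finally, let $L$
be an ample line bundle on an abelian variety and $X=\PP(\cO\oplus L)$. Then
$c_2(X)=0$ and $c_1(X)^2$ is the pullback of $L^2$. So Theorem \ref{thm-A}
applies, although neither $K_X$ nor $-K_X$ is nef.
\end{ex}

\subsection{An open problem}

Examples \ref{ex-blowup} and \ref{ex-kummer} are bimeromorphic to quotients of
tori. They leave room for a bimeromorphic version of Theorem \ref{thm-A} with
no assumption on $c_1^2$, which we can neither prove nor disprove.

\begin{prob}
Does every compact K\"ahler manifold with $c_2(X)=0$ have Kodaira dimension at
most one?
\end{prob}

\begin{thebibliography}{GKPT19}

\bibitem[AC12]{AC12} C. Araujo, A.-M. Castravet, \emph{Polarized minimal
families of rational curves and higher Fano manifolds}, Amer. J. Math. 134
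(2012).

\bibitem[Bru18]{Bru18} Y. Brunebarbe, \emph{Symmetric differentials and
variations of Hodge structures}, J. Reine Angew. Math. 743 (2018).

\bibitem[CP19]{CP19} F. Campana, M. P\u{a}un, \emph{Foliations with positive
slopes and birational stability of orbifold cotangent bundles}, Publ. Math.
IH\'ES 129 (2019).

\bibitem[Cao13]{Cao13} J. Cao, \emph{A remark on compact K\"ahler manifolds
with nef anticanonical bundles and its applications}, arXiv:1305.4397.

\bibitem[CP25]{CP25} J. Cao, M. P\u{a}un, \emph{Remarks on relative canonical
bundles and algebraicity criteria for foliations in K\"ahler context},
preprint (2025).

\bibitem[Cla18]{Cla18} B. Claudon, \emph{Smooth family of tori and linear
K\"ahler groups}, Ann. Fac. Sci. Toulouse Math. 27 (2018).

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, M. Schneider,
\emph{Compact complex manifolds with numerically effective tangent bundles},
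J. Algebraic Geom. 3 (1994).

\bibitem[DPS01]{DPS01} J.-P. Demailly, T. Peternell, M. Schneider,
\emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat.
J. Math. 12 (2001).

\bibitem[Eno88]{Eno88} I. Enoki, \emph{Stability and negativity for tangent
sheaves of minimal K\"ahler spaces}, Lecture Notes in Math. 1339 (1988).

\bibitem[Fk78]{Fuj78} A. Fujiki, \emph{Closedness of the Douady spaces of
compact K\"ahler spaces}, Publ. RIMS 14 (1978).

\bibitem[Fk82]{Fuj82} A. Fujiki, \emph{On the Douady space of a compact complex
space in the category $\mathcal C$}, Nagoya Math. J. 85 (1982).

\bibitem[Fn22]{Fuj22} O. Fujino, \emph{Minimal model program for projective
morphisms between complex analytic spaces}, preprint (2022).

\bibitem[GKPT19]{GKPT19} D. Greb, S. Kebekus, T. Peternell, B. Taji, \emph{The
Miyaoka--Yau inequality and uniformisation of canonical models}, Ann. Sci.
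\'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[Gue16]{Gue16} H. Guenancia, \emph{Semistability of the tangent sheaf
of singular varieties}, Algebr. Geom. 3 (2016).

\bibitem[HX26]{HX26} C. Hacon, L. Xie, \emph{On the K\"ahler MMP and the
transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[HS20]{HS21} F. Hao, S. Schreieder, \emph{Equality in the
Bogomolov--Miyaoka--Yau inequality in the non-general type case},
arXiv:2003.14020.

\bibitem[Has20]{Has20} K. Hashizume, \emph{Log Iitaka conjecture for abundant
log canonical fibrations}, Proc. Japan Acad. Ser. A 96 (2020).

\bibitem[H\"or13]{Hor13} A. H\"oring, \emph{Manifolds with nef cotangent
bundle}, Asian J. Math. 17 (2013).

\bibitem[HJL26]{HJL26} Z. Hu, Y. Ji, K. Liu, \emph{Log abundance via
pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[IJZ26]{IJZ26} M. Iwai, S. Jinnouchi, S. Zhang, \emph{Semipositivity of
the orbifold second Chern class in Fujiki's class}, arXiv:2607.18699.

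\bibitem[IM22]{IM22} M. Iwai, S. Matsumura, \emph{Abundance theorem for minimal
compact K\"ahler manifolds with vanishing second Chern class},
arXiv:2205.10613.

\bibitem[IMM24]{IMM24} M. Iwai, S. Matsumura, N. M\"uller, \emph{Minimal
projective varieties satisfying Miyaoka's equality}, arXiv:2404.07568.

\bibitem[Kaw81]{Kaw81} Y. Kawamata, \emph{Characterization of abelian
varieties}, Compositio Math. 43 (1981).

\bibitem[Kaw91]{Kaw91} Y. Kawamata, \emph{On the length of an extremal rational
curve}, Invent. Math. 105 (1991).

\bibitem[Kol93]{Kol93} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of
algebraic varieties}, Invent. Math. 113 (1993).

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem[MZ26]{MZ26} S. Matsumura, G. Zhong, \emph{Positivity of compact
K\"ahler varieties admitting an int-amplified endomorphism}, arXiv:2609.09869.

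\bibitem[Miy87]{Miy87} Y. Miyaoka, \emph{The Chern classes and Kodaira
dimension of a minimal variety}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[M\"ul26]{Mul26} N. M\"uller, \emph{Inequalities of Miyaoka--Yau type
\& uniformisation of varieties of intermediate Kodaira dimension},
arXiv:2601.15138.

\bibitem[Nak99]{Nak99} N. Nakayama, \emph{Compact K\"ahler manifolds whose
universal covering spaces are biholomorphic to $\C^n$}, RIMS preprint (1999).

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{Log abundance in characteristic zero},
preprint (2026), \url{https://github.com/openai/math}.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{Log abundance for compact K\"ahler
spaces under logarithmic Iitaka subadditivity}, preprint (October 2026),
\url{https://github.com/openai/math}.

\bibitem[Ou17]{Ou17} W. Ou, \emph{On generic nefness of tangent sheaves},
preprint (2017).

\bibitem[Ou25]{Ou25} W. Ou, \emph{A characterization of uniruled compact
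K\"ahler manifolds}, preprint (2025).

\bibitem[P\u{a}u98]{Pau98} M. P\u{a}un, \emph{Sur l'effectivit\'e num\'erique
des images inverses de fibr\'es en droites}, Math. Ann. 310 (1998).

\bibitem[Sim88]{Sim88} C. Simpson, \emph{Constructing variations of Hodge
structure using Yang--Mills theory and applications to uniformization},
J. Amer. Math. Soc. 1 (1988).

\bibitem[Vie83]{Vie83} E. Viehweg, \emph{Weak positivity and the additivity of
the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1
(1983).

\bibitem[Yau77]{Yau77} S.-T. Yau, \emph{Calabi's conjecture and some new
results in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977).

\bibitem[Zuo00]{Zuo00} K. Zuo, \emph{On the negativity of kernels of
Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4
(2000).

\end{thebibliography}

\end{document}
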